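\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\def\proof{\noindent\textbf{Proof.}~~}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{\bf\Large Morse index and symmetry for nonlinear scalar field equations with general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We show that a bound on the Morse index of a finite energy solution of
\[
-\Delta u=f(u)\quad\text{in }\R^N
\]
forces symmetry, without any convexity assumption on $f$. If $f$ is $C^1$ with $f(0)=0>f'(0)$, a bounded nontrivial solution of index at most $\max\{1,N-2\}$ is radial and has constant sign. For arbitrary gradient systems, a solution of index $k\leq N-2$ is radial with respect to an affine subspace of dimension $k-1$, and this dimension is optimal. The latter result needs no regularity of the potential. In particular, for $N\geq3$, every \emph{local} minimizer of the Berestycki-Lions problem is radial. In balls and annuli, scalar solutions of index at most $N-3$ are foliated Schwarz symmetric. The proofs combine a trace identity for the second variation with a topological choice of the axis of symmetry.}

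\tableofcontents

\section{Introduction}\label{sect:intro}
This paper concerns the equation
\begin{equation}\label{main}
-\Delta u=f(u)\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
and its vector valued analogue. For $N\geq3$ the standard hypotheses are those of Berestycki and Lions:
\begin{itemize}
\item[$(f1)$] $f$ is continuous and odd.
\item[$(f2)$] $-\infty<\liminf_{t\to0}f(t)/t\leq\limsup_{t\to0}f(t)/t<0$.
\item[$(f3)$] $f(t)=o(|t|^{(N+2)/(N-2)})$ as $|t|\to\infty$.
\item[$(f4)$] The primitive $F(t):=\int_0^tf(s)\,ds$ is positive somewhere.
\end{itemize}
Solutions are the critical points of
\begin{equation}\label{action}
J(u):=\int_{\R^N}\Big(\frac12|\nabla u|^2-F(u)\Big)dx.
\end{equation}

Berestycki and Lions \cite{BL} obtained a positive radial ground state and infinitely many radial solutions, and they asked about nonradial ones. Nonradial solutions were constructed under stronger hypotheses in \cite{BW,LU,MPW}, and even solutions with no symmetry in \cite{AMPW}. Under $(f1)-(f4)$ alone they were found for $N\geq4$ by Mederski \cite{Me}, and then by Jeanjean and Lu \cite{JL} with mountain pass methods. See \cite{JiLuo} for multiplicity when $N=5$.

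Since both kinds of solutions exist, one would like to know what separates them. Three criteria for symmetry are available. The first is positivity, through the moving plane method \cite{GNN}.

The second is global minimality. By the reflection method of Lopes \cite{Lo} and Mari\c s \cite{Ma}, least energy solutions are radial, also for systems \cite{BJM}. This is the fact used in \cite{JL} to show that the nonradial solutions found there lie strictly above twice the mountain pass level. The method compares a minimizer with its reflections, which are not close to it. It therefore gives no information on local minimizers or on general minimax solutions.

The third criterion is a bound on the Morse index, which is the information that minimax methods naturally provide. Pacella \cite{Pa}, Pacella and Weth \cite{PW}, and Gladiali, Pacella and Weth \cite{GPW} proved symmetry for solutions of index at most $N$, \emph{provided that $f$ or $f'$ is convex}. In particular \cite{GPW} excludes sign-changing solutions of \eqref{main} of such index. Extensions to systems require cooperativity as well \cite{DP}. Convexity is essential to these proofs, and it is foreign to $(f1)-(f4)$. It fails even for $f(t)=|t|^{p-1}t-t$ with $p<2$, hence for every subcritical power when $N\geq6$.

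Our purpose is to remove convexity. When $f$ is $C^1$, the \emph{Morse index} $i(u)$ of a solution is the supremum of the dimensions of the subspaces of $H^1(\R^N)$ on which
\[
Q(\varphi):=\int_{\R^N}\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)dx
\]
is negative definite.

\begin{theorem}\label{thm:scalar}
Let $N\geq2$ and $f\in C^1(\R)$ with $f(0)=0>f'(0)$. Let $u$ be a bounded nontrivial solution of \eqref{main}, and assume one of the following:
\begin{itemize}
\item[$(i)$] $i(u)\leq\max\{1,N-2\}$;
\item[$(ii)$] $i(u)\leq N+1$ and $u$ is invariant under the reflection in some hyperplane.
\end{itemize}
Then $u$ has no zeros, it is radial about some point, and $|u|$ is strictly decreasing in the radial variable.
\end{theorem}

\begin{remark}
Boundedness is automatic under $(f3)$. Thus, for every $C^1$ nonlinearity satisfying $(f1)-(f4)$, all nonradial or sign-changing solutions have index at least $\max\{2,N-1\}$. Those constructed in \cite{BW,LU,MPW,Me,JL} have index at least $N+2$.
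\end{remark}

Part $(i)$ rests on a statement which holds for systems and uses no regularity of the potential. Let $F:\R^d\to\R$ be a Borel function. We say that $u\in H^1_{\rm loc}(\R^N,\R^d)$ has \emph{finite energy} if $\nabla u\in L^2$ and $F(u)\in L^1$. For $X\in C_c^\infty(\R^N,\R^N)$ and small $t$, set
\[
u_t:=u\circ(\mathrm{id}+tX)^{-1}.
\]
A change of variables shows that $t\mapsto J(u_t)$ is smooth, with $J$ as in \eqref{action}. We call $u$ \emph{stationary} if $\frac{d}{dt}J(u_t)|_{t=0}=0$ for all $X$. Its \emph{inner index} $i_0(u)$ is then the index of the quadratic form
\[
\cQ(X):=\frac{d^2}{dt^2}J(u_t)\Big|_{t=0}.
\]
If $F$ is $C^2$, every classical finite energy solution of $-\Delta u=\nabla F(u)$ is stationary and satisfies $i_0(u)\leq i(u)$, see Lemma \ref{lem:compare}.

A function is \emph{radial with respect to an affine subspace $A$} if its value at $x$ depends only on the orthogonal projection of $x$ onto $A$ and on $\operatorname{dist}(x,A)$.

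\begin{theorem}\label{thm:system}
Let $N\geq3$, $d\geq1$, and let $F:\R^d\to\R$ be Borel. Let $u$ be nonconstant, of finite energy and stationary, with $k:=i_0(u)\leq N-2$. Then $k\geq1$, and $u$ is radial with respect to an affine subspace of dimension $k-1$.
\end{theorem}

\begin{remark}
In particular, for $N\geq3$, finite energy solutions of Morse index one of any gradient system are radial. The dimension $k-1$ cannot be lowered, see Remark \ref{rem:sharp}.
\end{remark}

As a consequence, global minimality can be replaced by local minimality.

\begin{theorem}\label{thm:local}
Let $N\geq3$.
\begin{itemize}
\item[$(i)$] Let $1\leq k\leq N-2$ and let $F_0,G_1,\dots,G_k:\R^d\to\R$ be Borel. Let $u\in H^1(\R^N,\R^d)\setminus\{0\}$ with $F_0(u),G_j(u)\in L^1$. Suppose that $u$ is a local minimizer, in the $H^1$ topology, of $\int(\frac12|\nabla v|^2-F_0(v))dx$ under the constraints $\int G_j(v)dx=\int G_j(u)dx$, $1\leq j\leq k$. Then $u$ is radial with respect to an affine subspace of dimension at most $k-1$.
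\item[$(ii)$] Assume $(f1)-(f4)$. Then every local minimizer of $\int|\nabla v|^2dx$ on the set $\{v\in H^1(\R^N):\int F(v)dx=1\}$ is radial about some point, is monotone in the radial variable, and does not change sign.
\end{itemize}
\end{theorem}

\begin{remark}
For global minimizers, assumed to be $C^1$, part $(i)$ is due to Mari\c s \cite{Ma}, who can also allow $k=N-1$. For global minimizers, part $(ii)$ is in \cite{BJM}. The case $d=2$, $k=1$, $G_1(v)=|v|^2$ shows that, for $N\geq3$, every complex standing wave which locally minimizes the Schr\"odinger energy at fixed mass is radial.
\end{remark}

The method also works in the setting of \cite{Pa,PW}. Let $\Omega$ be a ball or an annulus centred at $0$. Let $F(r,s)$ be twice differentiable in $s\in\R^d$, with $\nabla_sF$ and $D^2_sF$ continuous in $(r,s)$. Consider
\begin{equation}\label{ball}
-\Delta u=\nabla_sF(|x|,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
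\end{equation}
with the Morse index computed in $H^1_0(\Omega,\R^d)$. A scalar function is \emph{foliated Schwarz symmetric} if it depends only on $|x|$ and on the angle between $x$ and a fixed unit vector, and is nonincreasing in this angle.

\begin{theorem}\label{thm:ball}
Let $N\geq3$ and let $u\in C^2(\overline\Omega,\R^d)$ solve \eqref{ball}, with $k:=i(u)\leq N-3$. Then $u$ is radial with respect to a linear subspace of dimension $k$. If $d=1$, then $u$ is foliated Schwarz symmetric.
\end{theorem}

Here is the idea of the proofs. An affine subspace $A$ of codimension $m$ foliates $\R^N\setminus A$ by round spheres of dimension $m-1$. We deform $u$ along the $m$ basic conformal vector fields of these spheres. The sum of the $m$ second variations turns out to be
\[
(3-m)\int|\nabla_Tu|^2dx,
\]
where $\nabla_T$ is the gradient along the spheres. The nonlinearity has disappeared from this expression. We then choose $A$ so that all $m$ deformations are orthogonal to the negative directions. This amounts to $mk$ equations on a manifold of dimension $m(N-m+1)$, and we solve them for $m=N-k+1$. For $m\geq4$ it follows that $\nabla_Tu=0$. A second identity gives the same conclusion for $m=3$.

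Several of these ideas come from geometry. Averaging second variations over conformal fields is the device by which Lawson and Simons \cite{LS} and Xin \cite{Xi} rule out stable objects on spheres. It was applied to the Ginzburg-Landau equation on spheres in \cite{DRC}. Balancing test functions by a degree argument goes back to Hersch \cite{He}, and the topological fact we need is the one behind the center transversal theorem \cite{ZV}. The counting in Section \ref{sect:hyperplane} is in the spirit of \cite{AP,GPW}, and the planar argument adapts S.-Y. Cheng's \cite{Ch}. As far as we know, their use on a variable foliation of $\R^N$, and the resulting theorems, are new.

In Section \ref{sect:inner} we study inner variations and prove the two trace identities. Section \ref{sect:axis} contains the topological lemma, and Section \ref{sect:hyperplane} treats scalar solutions which already have a symmetry. The theorems are proved in Section \ref{sect:proofs}. In Section \ref{sect:remarks} we discuss optimality, a question from \cite{JL}, and the cases left open.

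\section{Inner variations}\label{sect:inner}
We shall repeatedly use the following piece of linear algebra.

\begin{lemma}\label{lem:linalg}
Let $b$ be a symmetric bilinear form of finite index $k$ on a real vector space $V$. Every negative definite subspace is contained in a negative definite subspace $Z$ of dimension $k$. On the $b$-orthogonal complement $Z^\perp$ one has $b(v,v)\geq0$, and equality implies $b(v,\cdot)=0$ on $V$.
\end{lemma}
\proof Take $Z$ maximal for inclusion among the negative definite subspaces containing the given one. Then $V=Z\oplus Z^\perp$, and $b\geq0$ on $Z^\perp$ by maximality. Any negative definite subspace meets $Z^\perp$ trivially, so $\dim Z=k$. If $v\in Z^\perp$ and $b(v,v)=0$, the Cauchy-Schwarz inequality on $Z^\perp$ gives $b(v,\cdot)=0$ on $Z^\perp$, hence on $V$.~~$\square$

\subsection{The second inner variation}
In the rest of this section $u$ has finite energy. We view $\nabla u$ as a $d\times N$ matrix, write $(DX)_{ij}=\partial_jX_i$, and set
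\[
S:=(\nabla u)^T\nabla u,\qquad e:=\frac12|\nabla u|^2-F(u).
\]
Both are integrable. Changing variables,
\[
J(u_t)=\int_{\R^N}\Big(\frac12\big|\nabla u\,(I+tDX)^{-1}\big|^2-F(u)\Big)\det(I+tDX)\,dx.
\]
We expand this using $(I+tB)^{-1}=I-tB+t^2B^2+O(t^3)$ and
\[
\det(I+tB)=1+t\tr B+\frac{t^2}{2}\big((\tr B)^2-\tr(B^2)\big)+O(t^3).
\]
The first order term shows that $u$ is stationary exactly when
\begin{equation}\label{stat}
\int_{\R^N}\big(e\dv X-\tr(S\,DX)\big)dx=0
\end{equation}
for all $X\in C_c^\infty$. The second order term shows that the bilinear form associated with $\cQ$ is $\cQ(X,Y)=\int q(DX,DY)\,dx$, where
\begin{equation}\label{q}
\begin{split}
q(B,C):={}&\tr(SBC^T)+\tr\big(S(BC+CB)\big)-\tr B\,\tr(SC)-\tr C\,\tr(SB)\\
&+e\,\big(\tr B\,\tr C-\tr(BC)\big).
\end{split}
\end{equation}
These expressions make sense on the space $\mathcal X$ of all globally Lipschitz vector fields.

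\begin{lemma}\label{lem:lip}
If $u$ is stationary, then \eqref{stat} holds for all $X\in\mathcal X$, and the index of $\cQ$ on $\mathcal X$ equals $i_0(u)$.
\end{lemma}
\proof Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $X_n$ be the mollification of $\chi(\cdot/n)X$ at scale $1/n$. Since $|X(x)|\leq C(1+|x|)$, the matrices $DX_n$ are uniformly bounded. They converge to $DX$ almost everywhere. By dominated convergence we obtain \eqref{stat}, and also $\cQ(X_n,Y_n)\to\cQ(X,Y)$. Hence a basis of a finite dimensional negative definite subspace of $\mathcal X$ is approximated by a basis of such a subspace of $C_c^\infty$.~~$\square$

\begin{lemma}\label{lem:dilation}
Let $N\geq3$, let $u$ be nonconstant and stationary, and let $X_0(x):=x$. Then
\[
\int_{\R^N}F(u)dx>0,\qquad \cQ(X_0)<0,\qquad \cQ(X_0,X)=-2\int_{\R^N}F(u)\dv X\,dx\quad\text{for }X\in\mathcal X.
\]
\end{lemma}
\proof Taking $X=X_0$ in \eqref{stat} gives $\int F(u)=\frac{N-2}{2N}\int|\nabla u|^2>0$. By \eqref{q},
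\[
q(I,B)=(3-N)\tr(SB)+\big((N-1)e-|\nabla u|^2\big)\tr B.
\]
Integrating and using \eqref{stat}, we get $\cQ(X_0,X)=\int(2e-|\nabla u|^2)\dv X=-2\int F(u)\dv X$. In particular $\cQ(X_0)=-2N\int F(u)<0$.~~$\square$

\begin{lemma}\label{lem:compare}
Let $F\in C^2(\R^d)$ and let $u\in C^2$ be a finite energy solution of $-\Delta u=\nabla F(u)$. Put $Q(\varphi):=\int(|\nabla\varphi|^2-D^2F(u)[\varphi,\varphi])dx$. Then $u$ is stationary, and $\cQ(X)=Q((\nabla u)X)$ for $X\in C_c^\infty$. Consequently $i_0(u)\leq i(u)$.
\end{lemma}
\proof The functions $w_t:=u_t-u$ are supported in a fixed compact set, and $w_t/t\to-(\nabla u)X$ in $C^1$. Since $u$ is a solution, Taylor's formula gives
\[
J(u_t)=J(u)+\frac12Q(w_t)+o(t^2)=J(u)+\frac{t^2}{2}Q((\nabla u)X)+o(t^2).
\]
The linear map $X\mapsto(\nabla u)X$ is therefore injective on any subspace where $\cQ$ is negative definite, and $Q$ is negative definite on the image.~~$\square$

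\subsection{Two trace identities}\label{subsect:trace}
Let $E\subset\R^N$ be a linear subspace of dimension $m\geq2$, let $\pi_E$ be the orthogonal projection onto $E$, and let $p\in E$. Put $A:=p+E^\perp$. On $\R^N\setminus A$ define
\[
z:=\pi_Ex-p,\qquad\rho:=|z|,\qquad\omega:=z/\rho,\qquad P:=\pi_E-\omega\omega^T.
\]
Thus $P$ is the projection onto the tangent space of the sphere around $A$ through $x$. We write $|\nabla_Tu|^2:=\tr(SP)$. These spheres are connected, so $u$ is radial with respect to $A$ as soon as $\nabla_Tu=0$ almost everywhere.

For $a\in E$ we introduce the vector fields
\begin{equation}\label{fields}
Y_a:=\rho a-(a\cdot\omega)z,\qquad W_a:=\rho a,
\end{equation}
extended by $0$ on $A$. They belong to $\mathcal X$ and are linear in $a$. Off $A$ we have
\begin{equation}\label{DY}
DY_a=a\omega^T-\omega a^T-(a\cdot\omega)P,\qquad \dv Y_a=-(m-1)\,a\cdot\omega,\qquad DW_a=a\omega^T.
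\end{equation}

\begin{lemma}\label{lem:trace}
If $u$ is stationary and $a$ runs over an orthonormal basis of $E$, then
\begin{equation}\label{trace}
\sum_a\cQ(Y_a)=(3-m)\int_{\R^N}|\nabla_Tu|^2dx,\qquad \sum_a\cQ(Y_a,W_a)=\int_{\R^N}|\nabla_Tu|^2dx.
\end{equation}
\end{lemma}
\proof Fix $x\notin A$. The sums of the integrands at $x$ are traces of bilinear forms in $a$. We may therefore compute them in an orthonormal basis of $E$ made of $\omega=\omega(x)$ and $m-1$ further vectors $\tau$. Write $S_\omega:=\omega^TS\omega$, $S_\tau:=\tau^TS\tau$, and $S_T:=\sum_\tau S_\tau=|\nabla_Tu|^2$.

For $a=\omega$, the matrices $B=DY_a$ and $C=DW_a$ are $B=-P$ and $C=\omega\omega^T$. Since $BC=CB=0$, \eqref{q} gives
\[
q(B,B)=(5-2m)S_T+(m-1)(m-2)e,\qquad q(B,C)=S_T+(m-1)(S_\omega-e).
\]
For $a=\tau$ they are $B=\tau\omega^T-\omega\tau^T$ and $C=\tau\omega^T$, both traceless. Here
\[
BB^T=-B^2=\tau\tau^T+\omega\omega^T,\qquad BC^T=-CB=\tau\tau^T,\qquad BC=-\omega\omega^T,
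\]
so that
\[
q(B,B)=2e-S_\tau-S_\omega,\qquad q(B,C)=e-S_\omega.
\]
Adding up, we find
\[
\sum_aq(DY_a,DY_a)=(3-m)S_T+(m-1)\big(me-S_T-S_\omega\big),\qquad\sum_aq(DY_a,DW_a)=S_T.
\]
Finally, $me-S_T-S_\omega$ is the integrand of \eqref{stat} for the field $X=z$, so its integral vanishes.~~$\square$

\section{Choice of the axis}\label{sect:axis}
Let $\mathcal G$ be the Grassmannian of $m$-dimensional linear subspaces of $\R^N$, where $1\leq m\leq N$. For $R>0$ let
\[
\mathcal G_R:=\{(E,p):E\in\mathcal G,\ p\in E,\ |p|\leq R\}.
\]

\begin{lemma}\label{lem:axis}
\begin{itemize}
\item[$(i)$] Let $s_1,\dots,s_{N-m}:\mathcal G\to\R^N$ be continuous, with $s_j(E)\in E$. Then the $s_j$ have a common zero.
\item[$(ii)$] Let $s_0,\dots,s_{N-m}:\mathcal G_R\to\R^N$ be continuous, with $s_j(E,p)\in E$. Suppose that $s_0(E,p)\cdot p<0$ whenever $|p|=R$. Then the $s_j$ have a common zero.
\end{itemize}
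\end{lemma}
\proof We use mod $2$ intersection theory in the following form. Consider a vector bundle over a compact manifold, whose rank is the dimension of the manifold. Suppose that a continuous section is homotopic, through sections with no zeros on the boundary, to a smooth section having exactly one zero, which is nondegenerate. Then the given section has a zero.

Let $e_1,\dots,e_N$ be the standard basis and $E_0:=\{e_1,\dots,e_{N-m}\}^\perp$. In case $(i)$, the family $(s_j)$ is a section of a bundle of rank $m(N-m)=\dim\mathcal G$. We deform it linearly to $(\pi_Ee_1,\dots,\pi_Ee_{N-m})$, whose only zero is $E_0$. If $E$ is the graph of a small linear map $\Lambda:E_0\to E_0^\perp$, then $\pi_Ee_j=\Lambda^Te_j+O(|\Lambda|^2)$. So this zero is nondegenerate.

In case $(ii)$ the rank is $m(N-m+1)=\dim\mathcal G_R$. We deform linearly to
\[
(-p,\pi_Ee_1,\dots,\pi_Ee_{N-m}).
\]
On $|p|=R$ the first component has a negative scalar product with $p$ throughout the deformation, so no zero appears on the boundary. The final section has the single zero $(E_0,0)$, which is nondegenerate.~~$\square$

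\section{Scalar solutions with a hyperplane of symmetry}\label{sect:hyperplane}
In this section $d=1$, and we treat two settings together:
\begin{itemize}
\item[$(a)$] $\Omega=\R^N$, and $f$, $u$ are as in the first two sentences of Theorem \ref{thm:scalar};
\item[$(b)$] $\Omega$ is a ball or an annulus, and $u\in C^2(\overline\Omega)$ solves \eqref{ball}.
\end{itemize}
In both cases $Q(\varphi)=\int_\Omega(|\nabla\varphi|^2-c\varphi^2)dx$ on $H^1_0(\Omega)$, where $c=f'(u)$ or $c=\partial_s^2F(|x|,u)$ is bounded and continuous.

In setting $(a)$, standard elliptic estimates and $f'(0)<0$ show that $u\in C^2$ and that $u$ and $\nabla u$ decay exponentially. Let $K$ be an infinitesimal rigid motion of $\Omega$. Differentiating the equation along $K$, we see that $\xi:=K\cdot\nabla u$ solves $\Delta\xi+c\xi=0$. In setting $(a)$ we have $\xi\in L^2$, hence $\xi\in H^2$. In setting $(b)$ we have $\xi=0$ on $\partial\Omega$. Thus in both cases
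\begin{equation}\label{killing}
\xi\in H^1_0(\Omega)\qquad\text{and}\qquad Q(\xi,\cdot)=0.
\end{equation}
By unique continuation, an element of the kernel of $Q$ which vanishes on a nonempty open set is zero.

\begin{lemma}\label{lem:hyper}
Let $N\geq2$, and assume that $u$ is invariant under a reflection which preserves $\Omega$.
\begin{itemize}
\item In setting $(a)$, if $i(u)\leq N+1$, then $u$ is radial about a point and strictly monotone in the radial variable.
\item In setting $(b)$, if $i(u)\leq N$, then $u$ is foliated Schwarz symmetric.
\end{itemize}
\end{lemma}
\proof Let $m\geq1$ be the largest codimension of a subspace with respect to which $u$ is radial. The subspace is affine in setting $(a)$ and linear in setting $(b)$. Choose coordinates $x=(y,z)\in\R^{N-m}\times\R^m$ such that $u=u(y,\rho)$ with $\rho=|z|$. Put $\omega_a:=z_a/\rho$ for $1\leq a\leq m$.

\medskip
\textbf{Step 1. A reduced form.} Let $\mathcal D$ be the space of functions $h=h(y,\rho)\in H^1_0(\Omega)$ with $h/\rho\in L^2$. For such $h$ we have $h\omega_a\in H^1_0(\Omega)$, as one sees by cutting off near $\{\rho=0\}$. Define
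\[
Q_1(h):=\sum_aQ(h\omega_a)=Q(h)+(m-1)\int_\Omega\frac{h^2}{\rho^2}\,dx.
\]
Since $c$ is invariant under $\mathcal O(m)$, for $h,h'\in\mathcal D$ we have
\begin{equation}\label{sectors}
Q(h,h'\omega_a)=0,\qquad Q(h\omega_a,h'\omega_b)=\frac{\delta_{ab}}{m}Q_1(h,h').
\end{equation}

Let $\mathcal K$ be the span of the functions $y_i\partial_\rho u-\rho\,\partial_{y_i}u$, $1\leq i\leq N-m$, together with $\partial_\rho u$ in setting $(a)$. We have
\[
\omega_a\partial_\rho u=\partial_{z_a}u,\qquad\omega_a(y_i\partial_\rho u-\rho\,\partial_{y_i}u)=(y_i\partial_{z_a}-z_a\partial_{y_i})u.
\]
So \eqref{killing} applies to $h\omega_a$ for every $h\in\mathcal K$. Off $\{\rho=0\}$,
\[
\sum_a|\nabla(h\omega_a)|^2=|\nabla h|^2+(m-1)h^2/\rho^2.
\]
Together with Hardy's inequality when $m=1$, this shows that $\mathcal K\subset\mathcal D$. Moreover $\mathcal K$ lies in the kernel of $Q_1$.

The functions spanning $\mathcal K$ are linearly independent. Indeed, $\partial_\rho u\not\equiv0$ in setting $(a)$, because $u\in L^2\setminus\{0\}$. Any other nontrivial relation becomes $y_1\partial_\rho u=\rho\,\partial_{y_1}u$ after an admissible rigid motion in $y$. Then $u$ would depend on $(y_1,z)$ only through $y_1^2+\rho^2$, contradicting the maximality of $m$. Hence
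\begin{equation}\label{dimK}
\dim\mathcal K=N-m+1\ \text{ in setting }(a),\qquad\dim\mathcal K=N-m\ \text{ in setting }(b).
\end{equation}

\textbf{Step 2. The form $Q_1$ is nonnegative.} Suppose that $Q_1(\psi)<0$ for some $\psi\in\mathcal D$. Let $\mathcal V$ be the space of functions
\[
v=h+t_0\psi+\sum_at_a\psi\omega_a,\qquad h\in\mathcal K,\quad t_0,\dots,t_m\in\R.
\]
By \eqref{dimK} and our hypothesis, $\dim\mathcal V=\dim\mathcal K+1+m>i(u)$. By \eqref{sectors},
\begin{equation}\label{QV}
Q(v)=\Big(t_0^2+\frac1m\sum_at_a^2\Big)Q_1(\psi)-(m-1)\int_\Omega\frac{(h+t_0\psi)^2}{\rho^2}\,dx\leq0.
\end{equation}
Let $Z$ be a negative definite subspace for $Q$ of dimension $i(u)$, and pick $v\neq0$ in $\mathcal V\cap Z^\perp$. By Lemma \ref{lem:linalg}, $Q(v)=0$ and $v$ lies in the kernel of $Q$. Then \eqref{QV} forces $m=1$ and $v=h\in\mathcal K$. Now both $h$ and $h\omega_1$ lie in the kernel of $Q$, and their sum vanishes for $z<0$. By unique continuation the sum is zero, so $h=0$. This is a contradiction.

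\medskip
\textbf{Step 3. Conclusion.} Let $h\in\mathcal K\setminus\{0\}$. Then $Q_1(|h|)=Q_1(h)=0$, so $|h|$ minimizes $Q_1$ on $\mathcal D$. It follows that
\[
-\Delta|h|+\big((m-1)\rho^{-2}-c\big)|h|=0\quad\text{in }\Omega\cap\{\rho>0\}.
\]
This set is connected if $m\geq2$, and consists of two components exchanged by the reflection if $m=1$. By the strong maximum principle, $h$ has a strict sign on it.

If $\dim\mathcal K\geq2$, some nonzero element of $\mathcal K$ would vanish at a given point of this set. Hence $\dim\mathcal K\leq1$. In setting $(a)$, \eqref{dimK} gives $m=N$, and $\partial_\rho u$ has a strict sign. In setting $(b)$, either $m=N$ and $u$ is radial, or $m=N-1$. In the latter case $y\partial_\rho u-\rho\partial_yu$, which is the derivative of $u$ in the polar angle, has a strict sign.~~$\square$

\section{Proofs of the main results}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:system}}
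By Lemma \ref{lem:lip} we may work in $\mathcal X$. By Lemma \ref{lem:dilation}, $\cQ(X_0)<0$, so $k\geq1$. Lemma \ref{lem:linalg} provides a negative definite subspace $Z\subset\mathcal X$ with a basis $X_0,X_1,\dots,X_{k-1}$. Set
\[
m:=N-k+1\geq3.
\]
For $E\in\mathcal G$ and $p\in E$, define $s_j(E,p)\in E$ by
\[
s_j(E,p)\cdot a=\cQ(X_j,Y_a)\qquad\text{for all }a\in E,\quad0\leq j\leq k-1=N-m,
\]
where $Y_a$ is the field \eqref{fields} associated with $(E,p)$. By \eqref{DY}, $DY_a(x)$ is bounded by $C|a|$ and depends continuously on $(E,p,a)$ as long as $x\notin A$. Since $A$ is a null set, the maps $s_j$ are continuous by dominated convergence.

By Lemma \ref{lem:dilation} and \eqref{DY},
\[
s_0(E,p)=2(m-1)\int_{\R^N}F(u)\,\frac{\pi_Ex-p}{|\pi_Ex-p|}\,dx.
\]
Since $F(u)\in L^1$, we have, uniformly in $E$,
\[
s_0(E,p)\cdot\frac{p}{|p|}\longrightarrow-2(m-1)\int_{\R^N}F(u)\,dx<0\qquad\text{as }|p|\to\infty.
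\]
Thus Lemma \ref{lem:axis} $(ii)$ applies for large $R$. It yields $(E,p)$ such that $Y_a\in Z^\perp$ for every $a\in E$.

By Lemma \ref{lem:linalg}, $\cQ(Y_a)\geq0$ for each $a$ in an orthonormal basis of $E$. By the first identity in \eqref{trace}, the sum of these numbers is nonpositive. So they all vanish, and Lemma \ref{lem:linalg} gives $\cQ(Y_a,\cdot)=0$ on $\mathcal X$. The second identity in \eqref{trace} now reads $\int|\nabla_Tu|^2dx=0$. Hence $u$ is radial with respect to $A=p+E^\perp$, which has dimension $k-1$.~~$\square$

\subsection{Proof of Theorem \ref{thm:scalar}}
Case $(ii)$ follows from Lemma \ref{lem:hyper}, since $u$ tends to $0$ at infinity. In case $(i)$ it is therefore enough to find a hyperplane of symmetry.

If $N\geq3$, Lemma \ref{lem:compare} gives $i_0(u)\leq N-2$. By Theorem \ref{thm:system}, $u$ is radial with respect to a proper affine subspace. Any hyperplane containing this subspace is a hyperplane of symmetry.

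Let now $N=2$ and $i(u)\leq1$. After a translation, $|u|$ attains its maximum at $0$. The function $\xi:=x_1\partial_2u-x_2\partial_1u$ satisfies \eqref{killing}. Since $\nabla u(0)=0$, we have $\xi(0)=0$ and $\nabla\xi(0)=0$. We show that $\xi\equiv0$, so that $u$ is radial.

Suppose not. By the Hartman-Wintner theorem \cite{HW}, a nontrivial solution of $\Delta\xi+c\xi=0$ in the plane, with $c$ continuous, has the form $\xi=H+o(|x|^n)$ near $0$. Here $H$ is a nonzero homogeneous harmonic polynomial of degree $n$, and in our case $n\geq2$. So there are four short segments $\sigma_1,\dots,\sigma_4$ issuing from $0$, in cyclic order and with $0$ removed, on which $\xi$ has the signs $+,-,+,-$.

If $\sigma_1$ and $\sigma_3$ lie in the same component of $\{\xi>0\}$, then $\{\xi>0\}\cup\{0\}$ contains a Jordan curve which coincides with $\sigma_1\cup\{0\}\cup\sigma_3$ near $0$. This curve separates $\sigma_2$ from $\sigma_4$. In either case $\{\xi\neq0\}$ has at least three components $D_1,D_2,D_3$.

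The functions $\xi\mathbf 1_{D_1}$ and $\xi\mathbf 1_{D_2}$ belong to $H^1$. By \eqref{killing}, $Q$ vanishes on their span. Let $Z$ be a negative definite subspace of dimension $i(u)\leq1$. Some nonzero element of the span lies in $Z^\perp$, hence in the kernel of $Q$ by Lemma \ref{lem:linalg}. It vanishes on $D_3$, which contradicts unique continuation.~~$\square$

\subsection{Proof of Theorem \ref{thm:local}}
$(i)$ For $X$ small in a finite dimensional subspace $\mathcal W\subset C_c^\infty(\R^N,\R^N)$, put $u_X:=u\circ(\mathrm{id}+X)^{-1}$. Then $u_X\to u$ in $H^1$ as $X\to0$. The energy of $u_X$ and the quantities
\[
\int G_j(u_X)\,dx=\int G_j(u)\det(I+DX)\,dx
\]
are smooth functions of $X$.

Any linear relation between the functions $G_j(u)$ also holds between the $G_j(u_X)$. Discarding redundant constraints, we may thus assume that $G_1(u),\dots,G_l(u)$ are linearly independent, where $0\leq l\leq k$. The linear forms $\ell_j(X):=\int G_j(u)\dv X\,dx$ are then independent on $C_c^\infty$. Indeed, an integrable function with zero distributional gradient vanishes.

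Fix an $l$-dimensional subspace $\mathcal W_0\subset C_c^\infty$ on which the $\ell_j$ are independent. There are unique numbers $\lambda_j$ such that, for the potential $F:=F_0+\sum_j\lambda_jG_j$, identity \eqref{stat} holds on $\mathcal W_0$. For any finite dimensional $\mathcal W\supset\mathcal W_0$, the point $X=0$ is a constrained local minimum at which the constraints are regular. The Lagrange multipliers must be the $\lambda_j$. The first and second order necessary conditions say that \eqref{stat} holds on $\mathcal W$ and that $\cQ\geq0$ on $\mathcal W\cap\bigcap_j\ker\ell_j$. Since $\mathcal W$ is arbitrary, $u$ is stationary for $F$ and $i_0(u)\leq l\leq k$. We conclude by Theorem \ref{thm:system}.

\medskip
$(ii)$ By $(i)$ and its proof, $u$ is radial about a point, say $0$, and it is stationary with $i_0(u)\leq1$ for a multiple of $F$. By the usual multiplier rule in $H^1$, $-\Delta u$ is a multiple of $f(u)$. So the profile $u(r)$ is $C^2$ on $(0,\infty)$.

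Let $h$ be Lipschitz on $[0,\infty)$ with $h(0)=0$. Put $g:=h/r$ and $X:=g(|x|)x\in\mathcal X$. By \eqref{q},
\[
q(DX,DX)=\big(h'^2-2(N-1)gh'\big)u'^2+(N-1)e\big(2gh'+(N-2)g^2\big).
\]
Identity \eqref{stat} for the Lipschitz field $g^2x$ reads $\int e(2gh'+(N-2)g^2)=\int(2gh'-g^2)u'^2$. Therefore
\begin{equation}\label{radialQ}
\cQ(X)=\int_{\R^N}\big(h'^2-(N-1)g^2\big)u'^2\,dx.
\end{equation}

Suppose that $u$ is not monotone. Then $u'(r_0)=0$ for some $r_0>0$, with $u'\not\equiv0$ on each side of $r_0$. Take
\[
h_\pm(r):=r\min\Big\{1,\frac{\max\{\pm(r-r_0),0\}}{\varepsilon}\Big\}.
\]
Since $u'(r)=O(|r-r_0|)$, the transition layers contribute $O(\varepsilon)$ to \eqref{radialQ}. As $\varepsilon\to0$, the two values of $\cQ$ tend to $(2-N)\int_{\{\pm(|x|-r_0)>0\}}u'^2dx<0$. The two fields have essentially disjoint supports, so they are $\cQ$-orthogonal. Hence $i_0(u)\geq2$, a contradiction. Thus $u$ is monotone. It tends to $0$ at infinity, so it does not change sign.~~$\square$

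\subsection{Proof of Theorem \ref{thm:ball}}
Let $m:=N-k\geq3$ and $E\in\mathcal G$. We use the notation of Subsection \ref{subsect:trace} with $p=0$. Indices $a,b$ run over an orthonormal basis of $E$, and $z_a:=z\cdot a$, $\omega_a:=\omega\cdot a$. Put
\[
L:=-\Delta-D_s^2F(|x|,u),\qquad D_a:=Y_a\cdot\nabla,\qquad\varphi_a:=D_au.
\]
The field $Y_a$ is Lipschitz and tangent to $\partial\Omega$, so $\varphi_a\in H^1_0(\Omega,\R^d)$.

\medskip
\textbf{Step 1. The equation for $\varphi_a$.} Let $\Delta_\omega$ be the Laplace-Beltrami operator in the variable $\omega\in\mathbb S^{m-1}$. Off $A$ we have
\begin{gather*}
\sum_a\omega_aD_a=0,\qquad\sum_aD_aD_a=\Delta_\omega,\qquad D_a\omega_b=\delta_{ab}-\omega_a\omega_b,\\
\nabla\omega_b=\rho^{-2}Y_b,\qquad\Delta\omega_b=-(m-1)\rho^{-2}\omega_b.
\end{gather*}
By rotation invariance, the functions
\[
\xi_{ab}:=z_b\partial_au-z_a\partial_bu=\omega_b\varphi_a-\omega_a\varphi_b
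\]
solve $L\xi_{ab}=0$. The relations above give $\varphi_a=\sum_b\omega_b\xi_{ab}$ and $\sum_bD_b\xi_{ab}=(m-2)\varphi_a-\omega_a\Delta_\omega u$. Hence, in $\Omega\setminus A$,
\begin{equation}\label{Lphi}
L\varphi_a=-\sum_b\big(2\nabla\omega_b\cdot\nabla\xi_{ab}+\xi_{ab}\Delta\omega_b\big)=\rho^{-2}\big((3-m)\varphi_a+2\omega_a\Delta_\omega u\big).
\end{equation}
The right-hand side is $O(1/\rho)$, so it belongs to $L^2(\Omega)$. The set $A$ has codimension $m\geq3$, hence zero capacity. Thus \eqref{Lphi} can be tested with any element of $H^1_0$. Since $\sum_a\omega_a\varphi_a=0$, we obtain
\begin{equation}\label{traceball}
\sum_aQ(\varphi_a)=(3-m)\int_\Omega\rho^{-2}\sum_a|\varphi_a|^2\,dx\leq0.
\end{equation}

\textbf{Step 2. Choice of $E$.} Let $\chi_1,\dots,\chi_k$ be a basis of a negative definite subspace $Z$ for $Q$. Define $s_j(E)\in E$ by
\[
s_j(E)\cdot a=Q(\chi_j,(\nabla u)Y_a)\qquad\text{for }a\in E.
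\]
These maps are continuous by \eqref{DY} and dominated convergence. Since $k=N-m$, Lemma \ref{lem:axis} $(i)$ gives $E$ such that all the $\varphi_a$ lie in $Z^\perp$.

By \eqref{traceball} and Lemma \ref{lem:linalg}, $L\varphi_a=0$ for every $a$. Multiplying \eqref{Lphi} by $\omega_a$ and summing, we get $\Delta_\omega u=0$. So $u$ is constant on each sphere around $A=E^\perp$, and $\dim A=k$. If $d=1$, Lemma \ref{lem:hyper} now shows that $u$ is foliated Schwarz symmetric.~~$\square$

\section{Some remarks}\label{sect:remarks}

\begin{remark}\label{rem:sharp}
The dimension in Theorem \ref{thm:system} is optimal for every $k\leq N-2$. Let $w$ be the positive radial ground state of $-\Delta w+w=w^p$, with $p>1$ subcritical. It has Morse index one. For affinely independent points $x_1,\dots,x_k$, the map
\[
u:=(w(\cdot-x_1),\dots,w(\cdot-x_k))
\]
solves the corresponding uncoupled system, and $i_0(u)\leq i(u)=k$. If $u$ is radial with respect to $A$, then $A$ contains the maximum point $x_j$ of each component. So $\dim A\geq k-1$.
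\end{remark}

\begin{remark}
Write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$. Consider the class of functions which are radial in $x_1$, radial in $x_2$, and odd under the exchange of $x_1$ and $x_2$. Jeanjean and Lu obtain a least energy solution $v$ in this class under $(f1)-(f4)$. They ask in \cite[Remark 6.2]{JL} whether $v$ is radial in $x_3$ up to a translation, and whether its energy equals the least energy in the subclass of functions radial in $x_3$. Lemma \ref{lem:trace} answers both questions positively when $N-2M\geq3$. (Since $v$ is a global minimizer, one could also approach them by the reflections of \cite{Ma}.)

Indeed, by \cite[Lemma 5.1 and Subsection 5.2]{JL} and scaling, $v$ minimizes $J$ in its class under the constraint $\int F(u)=\int F(v)$. Let $E$ be the space of the variable $x_3$. Let $X\in\mathcal X$ take values in $E$, depend only on $x_3$, and satisfy $\int F(v)\dv X=0$. Then $v_t$ stays in the class. A dilation by a factor $1+O(t^2)$ restores the constraint and, since $v$ is stationary, changes $J$ by $O(t^3)$. So $\cQ(X)\geq0$.

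By Brouwer's theorem there is $p\in E$ with $\int F(v)\omega\,dx=0$. For this $p$, all the fields $Y_a$ and $W_a$ are of the above type. Then \eqref{trace} and the Cauchy-Schwarz inequality give $\nabla_Tv=0$. So a translate of $v$ lies in the subclass, and the two energies agree.
\end{remark}

\begin{remark}
Our ranges of indices are smaller than the range $i(u)\leq N$ obtained under convexity in \cite{PW,GPW}. The reason is that the first identity in \eqref{trace} has the wrong sign for $m=2$. We do not know whether the reflection symmetry can be dropped from Theorem \ref{thm:scalar} $(ii)$. For $N\geq3$, the only undecided indices are $N-1$, $N$ and $N+1$, for solutions with no hyperplane of symmetry. Likewise, in the scalar case of Theorem \ref{thm:ball}, the indices $N-2$, $N-1$ and $N$ remain undecided for such solutions.
\end{remark}

\end{document}
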